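\documentclass[leqno,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[totalheight=22 true cm, totalwidth=14 true cm]{geometry}

\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\cH{{\mathcal H}}
\def\cY{{\mathcal Y}}
\def\by{{\mathbf y}}
\def\la{\lambda}
\def\om{\omega}
\def\veps{\varepsilon}
\def\dbar{\partial_{\bar s}}
\def\cf{\emph{cf. }}

\title{On nonlinear $q$-summation and confluence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the confluence of the nonlinear Stokes phenomenon for every saddle-node $x^{k+1}y'=F(x,y)$ and every deformation $x^{k+1}d_qy=F_q(x,y)$, with $q\to1^+$. In the first part we sum the normalizing series of the $q$-difference equation. The sum converges on the node sectors, and its residues tend to the translation part of the Martinet--Ramis invariant. In the second part we show that, on the saddle sectors, the sum need not converge at all. Its singularities nevertheless determine canonical germs of diffeomorphisms, and we prove that these tend to the remaining, infinite dimensional, part of the invariant.
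\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $k\geq1$ be an integer and let $F\in\C\{x,y\}$ satisfy $F(0,0)=0$ and $\partial_yF(0,0)=1$. The differential equation
\begin{equation}\label{eq:ode}
x^{k+1}y'=F(x,y)
\end{equation}
is called a \emph{saddle-node}. It is the basic nonlinear equation with an irregular singularity, and every isolated singular point of a plane holomorphic foliation with exactly one nonzero eigenvalue can be brought to this form. The two simplest examples are the equations of Euler and Bernoulli:
$$
x^2y'=y-x^2,\qquad x^2y'=y+x^2y^2 .
$$
A formal change of the unknown turns \eqref{eq:ode} into a linear homogeneous equation. This series diverges in general, but it can be summed between two consecutive rays $\arg x=\om_n:=n\pi/k$, and each sum gives a first integral $I_n$. Across the ray $\om_n$ one has
$$
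I_n=\psi_n\circ I_{n-1}.
$$
For $n$ even (a \emph{node ray}) the Stokes map $\psi_n$ is a translation $c\mapsto c+\tau_n$. For $n$ odd (a \emph{saddle ray}) it is a germ of diffeomorphism of $(\C,0)$, which can be any germ tangent to the identity. By the theorem of Martinet and Ramis \cite{MR}, these maps and the formal normal form classify saddle-nodes analytically.

Let us now fix a real $q>1$ and replace \eqref{eq:ode} by
\begin{equation}\label{eq:qde}
x^{k+1}d_qy=F_q(x,y),\qquad d_qy=\frac{y(qx)-y(x)}{(q-1)x},
\end{equation}
where $F_q\to F$ as $q\to1$; one may simply take $F_q=F$. The \emph{confluence problem} asks whether the analytic invariants of the differential equation are limits of invariants of its deformation. Sauloy \cite{Sau} solved it for the monodromy of fuchsian systems. Its extension to the Stokes phenomenon is the first of the two questions raised by Di Vizio and Zhang \cite{DVZ}, and there are by now several results on it for linear equations (\cf \cite{Zha,DVZ,Dre1,Dre2,LMX,LTX}). We know of none for the nonlinear Stokes maps.

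At first sight the nonlinear problem cannot have a positive answer. For fixed $q$, the equation \eqref{eq:qde} is reduced to an \emph{affine} one by a convergent change of the unknown. Its local Stokes data therefore consist of $k$ numbers, while the Martinet--Ramis invariant ranges over an infinite dimensional space. We show that the missing invariants are carried by this convergent transformation. Thus the two mechanisms studied separately in \cite{DVZ}, the summation of a divergent $q$-series and the degeneration of a convergent one, act here in the same equation, and each of them produces one half of the invariant.

\begin{center}
$\ast\ast\ast$
\end{center}

The first part deals with the \emph{node sectors} $|k\arg x-n\pi|<\pi/2$, $n$ even. We attach to \eqref{eq:qde} a canonical first integral $I_q(x,y)$. On the node sectors it is holomorphic in $y$ and meromorphic in $x$, with at most simple poles on the spirals $e^{i\om_n}q^{\Z}$. Its zero locus is a solution $y_q(x)$. We prove (\cf Theorem \ref{thm:node}):

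\begin{thmintro}\label{intro:node}
Let $q\to1^+$. In the node sector of index $n$, the function $I_q$ tends to $I_{n-1}$ below the ray $\om_n$ and to $I_n$ above it, and its normalized residue $\tau_{n,q}$ tends to $\tau_n$. On any closed sector of small radius that contains no node ray, $y_q$ tends uniformly to the corresponding Borel sum of the formal solution of \eqref{eq:ode}.
\end{thmintro}

The second part deals with the \emph{saddle sectors}, defined by the same inequality with $n$ odd. There $I_q$ is continued as a power series in $y-y_q(x)$ with meromorphic coefficients, whose poles lie on a single spiral $\xi_nq^\Z$ close to the saddle ray. In the linear theory one would expect $I_q$ to converge on both sides of this spiral, and the Stokes map to be the jump of the limit. This is false (\cf Theorem \ref{thm:failure}):

\begin{thmintro}\label{intro:failure}
Suppose that $F_q=F$ is entire in $y$ and not affine. Let $x_0$ be a point of a saddle sector, close to $0$ and off the saddle ray. Then the radius of univalence of $I_q(x_0,\cdot)$ at $y_q(x_0)$ is at most $e^{-c/(q-1)}$, for some $c>0$ and all $q$ close to $1$.
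\end{thmintro}

The invariants converge even though the functions do not. Consider the modular variable
$$
X=\exp\Big(-2\pi i\,\frac{\log(xe^{-i\om_n})}{\ln q}\Big),
$$
which plays the role of the variable $x^*$ of \cite{DVZ}. When $q\to1^+$ it tends to $0$ below the ray $\om_n$ and to $\infty$ above it. Our main result is the following (\cf Theorem \ref{thm:saddle}):

\begin{thmintro}\label{intro:saddle}
Let $n$ be odd and $q$ close to $1$. There is a unique formal family of solutions $Y(x,c)=y_q(x)+\sum_{j\geq1}Y_j(x)c^j$ of \eqref{eq:qde}, holomorphic across the saddle ray for $|x|^k>2(q-1)$, such that the coefficients of
$$
\psi_{n,q}(X,c):=I_q\big(x,Y(x,c)\big)
$$
are rational functions of $X$ with no pole other than $X(\xi_n)$, and $\psi_{n,q}(0,c)=c$. The series $\Psi_{n,q}(c):=\psi_{n,q}(\infty,c)$ converges on a disc independent of $q$, and tends uniformly to $\psi_n$ as $q\to1^+$.
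\end{thmintro}

We call $\Psi_{n,q}$ a \emph{$q$-Stokes map}, and for $n$ even we set $\Psi_{n,q}(c)=c+\tau_{n,q}$. Theorems \ref{intro:node} and \ref{intro:saddle} give:

\begin{corintro}
For every saddle-node \eqref{eq:ode} and every deformation \eqref{eq:qde}, the formal normal form and the $2k$ $q$-Stokes maps of \eqref{eq:qde} converge, as $q\to1^+$, to a complete system of analytic invariants of \eqref{eq:ode}.
\end{corintro}

No genericity is assumed on $F$, and no regularity in $q$ is assumed on $F_q$.

\begin{center}
$\ast\ast\ast$
\end{center}

Let us say what comes from earlier work, and what is left open.
\begin{trivlist}
\item 1. The closest results are those of Dreyfus \cite{Dre1}, on the confluence of Stokes matrices of linear equations, and of Glutsyuk \cite{Glu} (see also \cite{RT}). The latter obtains the Martinet--Ramis invariant from a \emph{differential} perturbation that splits the singular point. In that setting the first integrals themselves converge, and Theorem \ref{intro:failure} shows that $q$-deformations behave differently.

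\item 2. For a fixed $q$, the reduction to an affine equation is contained in Favre's classification of contracting rigid germs \cite{Fav}, and the summation of the affine equation is that of \cite{Zha,RSZ}. We reprove both, because we need explicit estimates. Reading $q$-Stokes data as residues is an idea of Ramis and Sauloy \cite{RS}. The identity in Theorem \ref{intro:saddle} is a Birkhoff factorization in the group of formal diffeomorphisms, of the kind used in \cite{CK}. Its proof can be seen as a quantitative version, in our situation, of the triviality of the neighborhood of a rational curve with zero self-intersection \cite{Sav}.

\item 3. We do not treat the limit $q\to1^-$, nor systems. For systems even Theorem \ref{intro:node} has no literal analog (\cf Remark \ref{rmk:systems}).
\end{trivlist}

\numberwithin{equation}{section}

\section*{Part I. Summation and confluence: the node sectors}
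\addcontentsline{toc}{section}{Part I. Summation and confluence: the node sectors}

In \S\ref{sec:setting} we recall the differential theory and introduce the linear model of \eqref{eq:qde}. In \S\ref{sec:sum} we construct $I_q$ and prove Theorem \ref{intro:node}.

\medskip\noindent
{\bf Notation.} We set $h=q-1$, $\ell=\ln q$ and $u=u(x)=hx^{-k}$, so that \eqref{eq:qde} reads
$$
y(qx)=\Phi_x\big(y(x)\big),\qquad \Phi_x(y):=y+uF_q(x,y).
$$
Sectors lie on the Riemann surface of the logarithm. The letter $C$ denotes constants independent of $q$, and the symbols $o$ and $O$ refer to $q\to1^+$ unless another variable is displayed.

\section{Saddle-nodes and their $q$-deformations}\label{sec:setting}

\subsection{Prepared form}

\begin{assumption}\label{assumption}
The functions $F$ and $F_q$ are holomorphic on a fixed bidisc centered at $0$, we have $F(0,0)=0$ and $\partial_yF(0,0)=1$, and $F_q\to F$ uniformly as $q\to1^+$.
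\end{assumption}

Let $P_q(x)$ be the Taylor polynomial of degree $k$ of the implicit function defined near the origin by $F_q(x,y)=0$. It converges as $q\to1$. The substitution $y\mapsto y+P_q(x)$ replaces $F_q$ by $F_q(x,y+P_q)-x^{k+1}d_qP_q$, which is divisible by $x^{k+1}$ when $y=0$. Assumption \ref{assumption} is preserved, the limit $F$ being transformed in the same way. We suppose from now on that this substitution has been made.

Let $\la_q(x)$ be the Taylor polynomial of degree $k$ of $\partial_yF_q(x,0)$, and $\mu_q$ its coefficient of $x^k$. They tend to the corresponding objects $\la(x)=\sum_{l\leq k}\la_lx^l$ and $\mu=\la_k$ attached to $F$, and $\la(0)=1$. On a smaller bidisc we have, with $M$ independent of $q$,
\begin{equation}\label{eq:prepared}
|F_q(x,0)|\leq M|x|^{k+1},\qquad
|\partial_yF_q(x,y)-\la_q(x)|\leq M\big(|y|+|x|^{k+1}\big).
\end{equation}

\subsection{The Martinet--Ramis invariant}

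The formal normal form of \eqref{eq:ode} is $x^{k+1}w'=\la(x)w$. It has the solution
$$
E(x)=x^\mu\exp\Big(-\sum_{l<k}\frac{\la_l}{k-l}\,x^{l-k}\Big),
$$
which, as $x\to0$, tends to $0$ in the node sectors and to $\infty$ in the saddle sectors.

\begin{thm}[\cite{HKM,MR}]\label{thm:MR}
Let $\delta>0$. There are $r_0,\veps_0>0$ and, for each $n\in\Z$, a unique bounded holomorphic function $\cH_n$ on
$$
\Big\{0<|x|<r_0,\ -\frac\pi2+\delta<k\arg x-n\pi<\frac{3\pi}2-\delta\Big\}\times\{|y|<\veps_0\}
$$
such that $x^{k+1}\partial_x\cH_n+F\partial_y\cH_n=\la\cH_n$, and $\cH_n\to0$, $\partial_y\cH_n\to1$ as $(x,y)\to0$. The first integrals $I_n=\cH_n/E$ satisfy $I_n=\psi_n\circ I_{n-1}$ near the ray $\om_n$. Here $\psi_n(c)=c+\tau_n$ for $n$ even, and $\psi_n\in c+c^2\C\{c\}$ for $n$ odd.

Two saddle-nodes define analytically equivalent foliations if and only if they have the same $k$ and $\mu$, and their families $(\psi_n)$ agree up to a common linear conjugation and an even shift of the index.
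\end{thm}

The theorem is often stated with $\la=1+\mu x^k$; a change of $x$ tangent to the identity passes from that form to ours. For $n$ odd, $\cH_{n-1}$ and $\cH_n$ vanish on the graph of a common solution $\by_n(x)$, the Borel sum of the formal solution of \eqref{eq:ode}. Along any solution $\cH_n$ is a constant multiple of $E$. Hence \emph{$\by_n$ is the only solution that tends to $0$ along the saddle ray $\om_n$.}

\subsection{The linear model}

The formal normal form of \eqref{eq:qde} will be $x^{k+1}d_qw=\la_q(x)w$, that is
$$
w(qx)=R(x)w(x),\qquad R(x):=1+u\la_q(x).
$$
Notice that $R(\infty)=1+h\mu_q$. We set
$$
E_q(x)=x^{\nu}\prod_{i\geq0}\frac{1+h\mu_q}{R(q^ix)},\qquad \nu=\frac{\log(1+h\mu_q)}{\ell}.
$$

\begin{lemma}\label{lemma:E}
We have $E_q(qx)=R(x)E_q(x)$, and $1/E_q$ is holomorphic on the Riemann surface of the logarithm. Its zeros are the points $q^{-i}\zeta$, where $i\geq0$ and $R(\zeta)=0$, and these $\zeta$ satisfy $\zeta^k=-h(1+o(1))$. As $q\to1^+$, $E_q\to E$ uniformly on compact sets.
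\end{lemma}

\begin{proof}
The first two assertions are clear. The roots of the polynomial $x^k+h\la_q(x)$ tend to $0$, and $\la_q(0)\to1$, whence the estimate of $\zeta^k$. Finally $\nu\to\mu$, and on a compact set
$$
\log\frac{R(q^ix)}{1+h\mu_q}=h\sum_{l<k}\la_l\,(q^ix)^{l-k}+o(h)q^{-i}
$$
uniformly in $i$. We sum over $i$, using $h\sum_iq^{-i(k-l)}\to1/(k-l)$.
\end{proof}

\section{Confluence of the $q$-sum of the normalizing series}\label{sec:sum}

Fix $\delta\in(0,\pi/8)$ and set $\eta=\frac12\sin\delta$ and $C_1=M\big(1+(1+M)/\eta\big)$. We choose $\veps$, and then $r$, so small that \eqref{eq:prepared} and
\begin{equation}\label{eq:constants}
|\partial_yF_q-1|\leq\eta,\quad |\la_q-1|\leq\eta,\quad
M(2r)^{k+1}\leq\frac{\eta\veps}2,\quad e^{C_1(2r+3\veps)}\leq\frac54
\end{equation}
hold for $|x|\leq2r$, $|y|\leq3\veps$ and $q$ close to $1$. We also require $2r<r_0$ and $3\veps<\veps_0$, where $r_0,\veps_0$ are given by Theorem \ref{thm:MR} for $\delta/2$. We write $B=\{|y|\leq3\veps\}$ and
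\begin{align*}
N_n(\rho)&=\{0<|x|<\rho,\ |k\arg x-n\pi|<\pi/2-\delta\}&&(n\text{ even}),\\
S_n(\rho)&=\{0<|x|\leq\rho,\ |k\arg x-n\pi|\leq\pi-\delta\}&&(n\text{ odd}).
\end{align*}
The union of the $S_n(\rho)$ is denoted by $D(\rho)$. It is a punctured disc from which thin sectors around the node rays have been removed.

\subsection{The convergent part}

Let $\Omega_q$ be the union of the sectors $N_n(2r)$ and of the punctured disc $0<|x|^k<h/4$. It is stable under $x\mapsto x/q$. On the sectors $\operatorname{Re}u\geq|u|\sin\delta$, and on the disc $|u|>4$. Therefore
\begin{equation}\label{eq:expanding}
|1+u|\geq1+2\eta|u|\qquad\text{on }\Omega_q.
\end{equation}

\begin{lemma}\label{lemma:G}
For $x\in\Omega_q$ the map $\Phi_x$ is injective on $B$, satisfies $|\Phi_x'|\geq1$ there, and $\Phi_x(B)\supset B$. Its inverse $G_x:B\to B$ satisfies
\begin{equation}\label{eq:G}
(1+\eta|u|)\,|G_x(z)|\leq|z|+Mh|x|.
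\end{equation}
\end{lemma}

\begin{proof}
Write $F_q=y+f$. Then $|\partial_yf|\leq\eta$ and $|f|\leq\eta|y|+M|x|^{k+1}$. By \eqref{eq:expanding}, $|\Phi_x(y)-\Phi_x(\tilde y)|\geq(1+\eta|u|)|y-\tilde y|$ on $B$. For $z\in B$, the map $y\mapsto(z-uf(x,y))/(1+u)$ sends $B$ into itself and has Lipschitz constant at most $1/2$. Its fixed point $y=G_x(z)$ satisfies $(1+2\eta|u|)|y|\leq|z|+|u|(\eta|y|+M|x|^{k+1})$, which is \eqref{eq:G}.
\end{proof}

\begin{prop}\label{prop:H}
There are holomorphic functions $H_q(x,y)$ on $\Omega_q\times B$ and $\beta_q(x)$ on $q^{-1}\Omega_q$, both extending holomorphically to $x=0$, such that $H_q(x,0)=0$ and
\begin{equation}\label{eq:H}
H_q(qx,z)=R(x)H_q\big(x,G_x(z)\big)+\beta_q(x)\qquad(qx\in\Omega_q,\ z\in B).
\end{equation}
They satisfy
\begin{equation}\label{eq:Hbounds}
|\partial_yH_q-1|\leq e^{C_1(|x|+|y|)}-1\leq\tfrac14,\qquad|\beta_q(x)|\leq Ch|x|.
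\end{equation}
The germs of $H_q$ and $\beta_q$ at the origin are determined by \eqref{eq:H} and the conditions $H_q(x,0)=0$, $\partial_yH_q(0,0)=1$.
\end{prop}

\begin{proof}
For $(x,y)\in\Omega_q\times B$ set $x_i=q^{-i}x$, $u_i=u(x_i)$, $y_0=y$ and $y_i=G_{x_i}(y_{i-1})$. By \eqref{eq:G},
$$
\eta|u_i||y_i|\leq|y_{i-1}|-|y_i|+Mh|x_i|.
$$
Since $h\sum_{i\geq1}|x_i|=|x|$, summation gives
\begin{equation}\label{eq:orbit}
|y_i|\leq|y|+M|x|,\qquad\eta\sum_{i\geq1}|u_i||y_i|\leq|y|+M|x|.
\end{equation}
With \eqref{eq:prepared} we obtain $\sum_{i\geq1}|\Phi'_{x_i}(y_i)-R(x_i)|\leq C_1(|x|+|y|)$. In the same way the tail $\sum_{i>N}$ is at most $C_1(|x_N|+|y_N|)$. For fixed $q$ this tends to $0$ uniformly, by \eqref{eq:G} and because $|u_N|\to\infty$. As $|\Phi'_{x_i}|\geq1$, the product
\begin{equation}\label{eq:J}
J_q(x,y)=\prod_{i\geq1}\frac{R(x_i)}{\Phi'_{x_i}(y_i)}
\end{equation}
converges uniformly, and $|J_q-1|\leq e^{C_1(|x|+|y|)}-1$. By construction
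\begin{equation}\label{eq:Jeq}
J_q(qx,z)=R(x)\,G_x'(z)\,J_q\big(x,G_x(z)\big).
\end{equation}
We set $H_q(x,y)=\int_0^yJ_q(x,z)dz$. Integrating \eqref{eq:Jeq} gives \eqref{eq:H} with $\beta_q(x)=-R(x)H_q(x,G_x(0))$. The bound on $\beta_q$ follows from \eqref{eq:G} and $|R|\leq1+2|u|$. Being bounded, $H_q$ and $\beta_q$ extend to $x=0$.

For the uniqueness, the $y$-derivative of any normalized solution of \eqref{eq:H} satisfies \eqref{eq:Jeq}. Iterating, and using $(x_i,y_i)\to0$, we find that it equals \eqref{eq:J}.
\end{proof}

By \eqref{eq:Hbounds}, for $y,\tilde y\in B$,
\begin{equation}\label{eq:bilip}
\tfrac34|y-\tilde y|\leq|H_q(x,y)-H_q(x,\tilde y)|\leq\tfrac54|y-\tilde y|,
\end{equation}
and $H_q(x,B)$ contains the disc $|w|\leq2\veps$.

\subsection{The divergent part}

The change of unknown $w=H_q(x,y)$ transforms \eqref{eq:qde} into
\begin{equation}\label{eq:affine}
w(qx)=R(x)w(x)+\beta_q(x).
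\end{equation}
The formal solution of this equation diverges in general. We sum it as in \cite{Zha,RSZ}, with one spiral of poles on each node ray.

\begin{lemma}\label{lemma:w}
Equation \eqref{eq:affine} has a unique meromorphic solution $w_q$ on $\Omega_q$ whose poles are simple and satisfy $x^k\in q^{k\Z}$. For fixed $q$, we have $w_q(x)=O(x^{k+1})$ as $x\to0$ in $D(r)$.
\end{lemma}

\begin{proof}
It is enough to work near $0$, since \eqref{eq:affine} then continues the solution to $\Omega_q$. The function $\Theta(x)=\sum_{m\in\Z}q^{-km(m-1)/2}(-x^k)^m$ has simple zeros at $x^k\in q^{k\Z}$, no other zero in $\C^*$, and satisfies $\Theta(qx)=-q^kx^k\Theta(x)$. The convergent product $\gamma(x)=\prod_{i\geq1}x_i^kR(x_i)/(h\la_q(0))$ satisfies $\gamma(0)=1$ and $h\la_q(0)\gamma(qx)=x^kR(x)\gamma(x)$. The functions allowed in the statement are the quotients $w=\gamma\varphi/\Theta$, with $\varphi$ holomorphic on a punctured disc. For them \eqref{eq:affine} becomes
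$$
\varphi(qx)+\alpha\varphi(x)=g(x)\Theta(x),\qquad
\alpha=q^kh\la_q(0),\quad g(x)=-\frac{q^kx^k\beta_q(x)}{\gamma(qx)}.
$$
Since $\operatorname{Re}\alpha>0$, we have $|q^m+\alpha|\geq\operatorname{Re}\alpha$ for all $m\in\Z$. So there is a unique Laurent series solution, obtained by dividing the $m$-th coefficient of $g\Theta$ by $q^m+\alpha$, and it converges.

Let $g^+$ and $\Theta^+$ be the series formed with the moduli of the coefficients of $g$ and $\Theta$. Then $|\varphi(x)|\leq g^+(|x|)\Theta^+(|x|)/\operatorname{Re}\alpha$. The quotient $\Theta^+(|x|)/|\Theta(x)|$ is invariant under $x\mapsto qx$, hence bounded on $D(r)$. Finally $g^+(|x|)=O(|x|^{k+1})$.
\end{proof}

\begin{defn}\label{defn:I}
The \emph{canonical first integral} of \eqref{eq:qde} is
$$
I_q(x,y)=\frac{H_q(x,y)-w_q(x)}{E_q(x)},\qquad(x,y)\in\Omega_q\times B.
$$
The \emph{canonical solution} $y_q$ is defined near $0$ in $D(r)$ by $H_q(x,y_q(x))=w_q(x)$. It is continued outwards by $y_q(qx)=\Phi_x(y_q(x))$ as long as it stays in $B$.
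\end{defn}

By \eqref{eq:H} and \eqref{eq:affine} we have
\begin{equation}\label{eq:invariance}
I_q\big(qx,\Phi_x(y)\big)=I_q(x,y)\qquad\big(qx\in\Omega_q;\ y,\Phi_x(y)\in B\big).
\end{equation}
For the same reason $y_q$ solves \eqref{eq:qde} near $0$, and $H_q(x,y_q(x))=w_q(x)$ at every point of $\Omega_q$ where $y_q$ is defined.

Near the ray $\om_n$ we shall use the variables
$$
s=\frac{\log(xe^{-i\om_n})}{\ell},\qquad X=e^{-2\pi is}.
$$
The map $x\mapsto qx$ becomes $s\mapsto s+1$, and $|X|=e^{2\pi(\arg x-\om_n)/\ell}$.

Let $n$ be even. By Lemma \ref{lemma:E}, $E_q$ has neither zeros nor poles on $N_n(2r)$. The function $W=w_q/E_q$ satisfies
\begin{equation}\label{eq:W}
W(s+1)-W(s)=\frac{\beta_q(x)}{E_q(qx)},
\end{equation}
whose right hand side is holomorphic there. So $W$ has the same residue at all the integers $s$.

\begin{defn}\label{defn:tau}
For $n$ even we denote this residue by $\tau_{n,q}/2\pi i$. Equivalently, $\tau_{n,q}$ is the number for which $I_q-\psi_{n,q}(X,0)$ is holomorphic across the node ray, where
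$$
\psi_{n,q}(X,c)=c+\tau_{n,q}\frac X{X-1}.
$$
The \emph{$q$-Stokes map} of the ray is $\Psi_{n,q}(c)=\psi_{n,q}(\infty,c)=c+\tau_{n,q}$.
\end{defn}

\subsection{Main result}

\begin{thm}\label{thm:node}
For $q$ close to $1$ the solution $y_q$ is defined on all of $D(r)$. As $q\to1^+$:
\begin{enumerate}
\item for $n$ odd, $y_q\to\by_n$ uniformly on $S_n(r)$;
\item for $n$ even, $I_q\to I_{n-1}$ for $\arg x<\om_n$ and $I_q\to I_n$ for $\arg x>\om_n$, uniformly on the compact subsets of $N_n(r)\times\{|y|<3\veps\}$ that avoid the node ray;
\item for $n$ even, $\tau_{n,q}\to\tau_n$.
\end{enumerate}
\end{thm}

\begin{rmk}
For the $q$-Euler equation $x^2d_qy=y-x^2$ we have $H_q=y$ and $\beta_q=-hx$. The function $W$ is single valued, with poles only on $q^\Z$. Integrating \eqref{eq:W} along a circle we get
$$
\tau_{0,q}=-\frac h\ell\oint\frac{dx}{E_q(qx)}=-2\pi i\,\frac{q-1}{\ln q},
$$
which is the Stokes constant found in \cite{DVZ}.
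\end{rmk}

\begin{rmk}\label{rmk:systems}
It matters that $y$ is a scalar. The system $x^2d_qy_1=y_1$, $x^2d_qy_2=\frac52y_2+x^2y_1^2$ is linearized by replacing $y_2$ with $y_2-a(x)y_1^2$, where $a$ is the convergent series
$$
a(x)=\sum_{j\geq1}\frac{hx_j}{(1+u_j)^2}\prod_{0<i<j}\frac{1+5u_i/2}{(1+u_i)^2}.
$$
For $x>0$ all the terms are positive. The factors exceed $1$ as long as $u_i<1/2$, and at least $c/h$ of them exceed $1+c$, for some $c>0$. So $a(x)$ is exponentially large in $1/h$ on the positive axis, although all the solutions of the limit system tend to $0$ along it.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:node}}

The difficulty is to bound $y_q$ on a sector whose radius does not depend on $q$. We use a continuity argument. For $t\in[0,1]$ let
$$
F_q^t(x,y)=F_q(x,y)-(1-t)F_q(x,0),
$$
and define $F^t$ likewise. These functions satisfy \eqref{eq:prepared} and \eqref{eq:constants} with the same $\la_q$, $M$, $\veps$ and $r$. The preceding constructions apply to them and give $H_q^t$, $w_q^t$, $y_q^t$ and $\tau^t_{n,q}$.

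\begin{lemma}\label{lemma:compact}
Consider a sequence of pairs $(q,t)$, with $q\to1$, such that $y_q^t$ is defined on $D(r)$ and $|y_q^t|\leq\veps$ there. Along a subsequence, $t$ has a limit $t_\infty$ and:
\begin{enumerate}
\item[(a)] for $n$ even, the numbers $\tau^t_{n,q}$ converge, and the functions
$$
W^\flat=\frac{w_q^t}{E_q}+\tau^t_{n,q}\frac X{X-1}
$$
converge uniformly on the compact subsets of $N_n(r)$;
\item[(b)] $y_q^t$ converges uniformly on $D(r)$ to a solution $y$ of $x^{k+1}y'=F^{t_\infty}(x,y)$ such that $|y(x)|\leq M|x|^{k+1}/\eta\leq\veps/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop $t$ from the notation. For $r/2\leq|x|\leq2r$ and $y\in B$ we have $|\Phi_x(y)-y|\leq Ch$. So there is $r'\in(r,2r)$, independent of $q$, such that $y_q$ extends to $D(r')$ with $|y_q|\leq2\veps$. By \eqref{eq:bilip}, $|w_q|\leq3\veps$ on $D(r')\cap N_n(r')$.

\smallskip
\emph{Proof of (a).} Let $|x|$ vary in a compact subinterval of $(0,r')$. In the $s$-plane consider rectangles $Q$ of width $1$ and with $|\operatorname{Im}s|\leq2\delta/k\ell$. Their horizontal sides lie in $D(r')\cap N_n(r')$, so $W=O(1)$ on them. Their vertical sides have length $O(1/\ell)$, and the values of $W$ on the two sides differ by $O(h)$, by \eqref{eq:W} and \eqref{eq:Hbounds}. Centering $Q$ at an integer we get
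$$
\tau_{n,q}=\int_{\partial Q}W\,ds=O(1).
$$
It follows that $W^\flat=O(1)$ for $\delta\leq|k\arg x-n\pi|<\pi/2-\delta$.

The function $W^\flat$ is holomorphic and also satisfies \eqref{eq:W}. Given $s_0$ with $|\operatorname{Im}s_0|\leq\delta/k\ell$, center $Q$ at $\operatorname{Re}s_0$ and write
$$
W^\flat(s_0)=\frac1{2i}\int_{\partial Q}W^\flat(s)\cot\pi(s-s_0)\,ds.
$$
The kernel is $1$-periodic and uniformly bounded on $\partial Q$, so the same estimate gives $W^\flat(s_0)=O(1)$. Thus the $W^\flat$ are uniformly bounded on the compact subsets of $N_n(r')$, and Montel's theorem gives (a), even on $N_n(r')$.

\smallskip
\emph{Convergence away from $0$.} The function $X/(X-1)$ tends to $0$ below the node ray and to $1$ above it. So by (a), $w_q$ converges locally uniformly on $N_n(r')$ minus the ray. After a further extraction the bounded functions $H_q$ converge too. By \eqref{eq:bilip}, $y_q$ then converges locally uniformly on $D(r')\cap N_n(r')$. By Montel's theorem we may assume that it also converges in the interior of $D(r')$. Hence $y_q$ converges on the compact subsets of $D(r)$, boundary included. The limit $y$ is continuous, is bounded by $\veps$, and solves the differential equation in the interior.

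\smallskip
\emph{Bound on the limit.} In the variable $T=1/(kx^k)$ the equation is $dy/dT=-y-f$, with $|f|\leq\eta|y|+M|x|^{k+1}$, and a sector $S_n$ becomes $\delta\leq\arg T\leq2\pi-\delta$. Let $T_0$ correspond to an interior point $x_0$. We join infinity to $T_0$ by a path in the sector. If $\operatorname{Re}T_0\leq0$ we take the horizontal half line coming from the left. Otherwise we follow such a half line to $\pm i|T_0|$, with the sign of $\operatorname{Im}T_0$, and then the circle $|T|=|T_0|$. Along this path $|x|\leq|x_0|$ and $\operatorname{Re}dT\geq2\eta|dT|$. Therefore
\begin{equation}\label{eq:decay}
\frac{d|y|}{|dT|}\leq-\eta|y|+M|x|^{k+1}.
\end{equation}
The path is infinitely long and $y$ is bounded, so $|y(x_0)|\leq M|x_0|^{k+1}/\eta$.

\smallskip
\emph{Convergence near $0$.} Suppose that $|x|\leq r/2$ and that $k\arg x$ is at distance at least $2\delta$ from $2\pi\Z$. Then $D(r)$ contains a disc around $x$ of radius proportional to $|x|$, and Cauchy's estimate gives $|y_q(qx)-y_q(x)|\leq Ch$. So $|F_q(x,y_q(x))|\leq C|x|^k$. Since $|F_q|\geq(1-\eta)|y|-M|x|^{k+1}$, we get $|y_q(x)|\leq C|x|^k$.

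The other points of $D(r)$ close to $0$ lie in some $N_n(r)$. Fix a small $\rho$ and, for such a point with $|x|\leq\rho$, choose $x'=q^ix$ with $\rho\leq|x'|\leq2\rho$. By \eqref{eq:orbit}, $|y_q(x)|\leq|y_q(x')|+2M\rho$. Altogether
$$
\limsup_{q\to1}\ \sup_{D(\rho)}|y_q|\leq C\rho,
$$
with $C$ independent of $\rho$. This proves the uniform convergence on $D(r)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:node}]
Fix $q$. The product \eqref{eq:J} and the estimates in the proof of Lemma \ref{lemma:w} are uniform in $t$. So on some $D(\rho_q)$ the solution $y_q^t$ is defined for all $t$, and depends continuously on $t$ in the uniform norm. Finitely many applications of \eqref{eq:qde} lead from $D(\rho_q)$ to $D(r)$. Hence the set of those $t$ for which $y^t_q$ is defined on $D(r)$ and bounded by $\veps$ is closed, and each $t$ with $\sup|y_q^t|<\veps$ is interior to it. This set contains $0$, because $y_q^0=0$. If it does not contain $1$, then $\sup_{D(r)}|y_q^t|=\veps$ for some $t$. By Lemma \ref{lemma:compact}(b), this cannot happen along a sequence $q\to1$.

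So $y_q$ is defined on $D(r)$ for $q$ close to $1$, and Lemma \ref{lemma:compact} applies, with $t=1$, to every sequence $q\to1$. It remains to identify the limits of the subsequences. The limit of $y_q$ on $S_n(r)$ tends to $0$ along the saddle ray, so it is $\by_n$. This proves 1.

Let $n$ be even, and let $J$ be a limit of the bounded family $J_q=\partial_yH_q$ on $N_n(r)\times\{|y|<3\veps\}$. We write \eqref{eq:Jeq} as $J_q(qx,\Phi_x(y))\Phi_x'(y)=R(x)J_q(x,y)$, subtract $J_q(x,y)$, divide by $h$ and pass to the limit:
$$
x^{k+1}\partial_xJ+F\partial_yJ=(\la-\partial_yF)J.
$$
For $m=n-1$ and $m=n$, the function $\partial_y\cH_m$ satisfies the same equation. So $\partial_y\cH_m/J$ is constant along the solutions of \eqref{eq:ode}. On a ray of $N_n(r)$ traversed towards $0$ we have $\operatorname{Re}dT\geq2\eta|dT|$. By \eqref{eq:decay}, every solution starting in $|y|<3\veps$ stays in this disc and tends to $0$. Both $J$ and $\partial_y\cH_m$ tend to $1$ at the origin, so they are equal. Therefore
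\begin{equation}\label{eq:limH}
H_q(x,y)\longrightarrow\cH_m(x,y)-\cH_m(x,0)\qquad(m=n-1,\ n).
\end{equation}

Now $w_q=H_q(x,y_q)$ on $D(r)\cap N_n(r)$, while $\cH_{n-1}$ vanishes on the graph of $\by_{n-1}$ and $\cH_n$ on that of $\by_{n+1}$. So on this set $w_q$ tends to $-\cH_{n-1}(x,0)$ below the node ray and to $-\cH_n(x,0)$ above it. Let $\tau$ and $W_\infty$ be the limits in Lemma \ref{lemma:compact}(a). By analytic continuation, on all of $N_n(r)$,
$$
W_\infty=-\frac{\cH_{n-1}(x,0)}{E(x)},\qquad W_\infty-\tau=-\frac{\cH_n(x,0)}{E(x)}.
$$
Together with \eqref{eq:limH} this proves 2. It also gives $\tau=I_n(x,0)-I_{n-1}(x,0)=\tau_n$, which proves 3.
\end{proof}

\section*{Part II. $q$-Stokes maps and confluence: the saddle sectors}
\addcontentsline{toc}{section}{Part II. $q$-Stokes maps and confluence: the saddle sectors}

In this part $n$ is odd and $q$ is close to $1$. In \S\ref{sec:failure} we continue $I_q$ to $S_n(r)$, compute an example and prove Theorem \ref{intro:failure}. In \S\ref{sec:stokes} we prove Theorem \ref{intro:saddle}, using a lemma on the $\bar\partial$-equation that is postponed to Appendix \ref{app}.

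\section{The first integral on a saddle sector}\label{sec:failure}

\subsection{Meromorphic continuation}

The multiplier of \eqref{eq:qde} along the canonical solution is
$$
A(x):=\Phi_x'\big(y_q(x)\big)=1+u\,\partial_yF_q\big(x,y_q(x)\big).
$$
By \eqref{eq:constants}, $|x^kA(x)-(x^k+h)|\leq\eta h$. Rouch\'e's theorem on the domain $|x^k+h|\leq h/2$ shows that $A$ has exactly one zero $\xi_n$ in $S_n(r)$, and that it is simple. By Theorem \ref{thm:node}, $\xi_n^k=-h(1+o(1))$. In particular $A$ does not vanish on the \emph{outer part} of the sector,
$$
S_n^{\rm out}=\{x\text{ interior to }S_n(r):\ |x|^k>2h\}.
$$

On $S_n(r)\cap\Omega_q$ we have an expansion with holomorphic coefficients
$$
I_q(x,y)=\sum_{j\geq1}\iota_j(x)\big(y-y_q(x)\big)^j .
$$
The series $\Phi_x(y_q(x)+z)-y_q(qx)=A(x)z+\cdots$ has a compositional inverse whose coefficients have poles only at $\xi_n$. So \eqref{eq:invariance} continues the $\iota_j$ to meromorphic functions on $S_n(r)$, \emph{with poles only in $\xi_nq^\Z$}. We still denote the resulting series by $I_q$. It satisfies \eqref{eq:invariance} as a formal identity.

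\subsection{The $q$-Bernoulli equation}\label{subsec:bernoulli}

The equation $x^2y'=y+x^2y^2$ has the first integral $\big(e^{-1/x}/y+\int_0^xe^{-1/t}dt\big)^{-1}$, so that
$$
\psi_1(c)=\frac c{1+2\pi ic}=c-2\pi i\,c^2+\cdots.
$$
For the deformation $x^2d_qy=y+x^2y^2$ we have $y_q=0$, $A=R=1+h/x$, $\xi_1=-h$ and $E_q(x)=\prod_{i\geq0}(1+hq^{-i}/x)^{-1}$. Equation \eqref{eq:invariance} gives
$$
I_q=\frac y{E_q}+\Lambda(x)\Big(\frac y{E_q}\Big)^2+\cdots,\qquad
\Lambda(x)=-h\sum_{i\geq1}\frac{x_iE_q(x_i)}{R(x_i)},\quad x_i=q^{-i}x.
$$
In the outer part, $\Lambda$ has double poles on $-hq^\Z$, all with the same polar part in the variable $s$. The coefficient of order two comes from the single term with $x_i=-h$, and equals $(h/\ell)^2/\Pi_q$, where $\Pi_q=\prod_{i\geq1}(1-q^{-i})$. The residue collects all the poles of $E_q/R$, and equals
$$
-\frac h{2\pi i\ell}\oint_{|x|=r}\frac{E_q}R\,dx=\frac{h(h+q)}\ell .
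$$
So there is exactly one rational function $r_2(X)$, with no pole other than $X_1=X(-h)$ and with $r_2(0)=0$, such that $\Lambda-r_2$ is holomorphic in the outer part:
$$
r_2(X)=-2\pi i\,\frac{h(h+q)}\ell\,\frac X{X-X_1}-\frac{4\pi^2h^2}{\ell^2\,\Pi_q}\,\frac{XX_1}{(X-X_1)^2}.
$$
Since $\ell\ln\Pi_q\to-\pi^2/6$, the second term is exponentially large on a whole sector around the saddle ray. However, it vanishes at $X=\infty$, and
$$
r_2(\infty)=-2\pi i\,\frac{(q-1)(2q-1)}{\ln q}\longrightarrow-2\pi i,
$$
which is the coefficient of $c^2$ in $\psi_1$. We now prove that both features of this example are general.

\subsection{Failure of the confluence of the first integral}

For a point $x_0$ that is not a pole of the $\iota_j$, let $\rho_q(x_0)$ be the supremum of the radii of the discs centered at $y_q(x_0)$ on which the series $I_q(x_0,\cdot)$ converges and is injective.

\begin{thm}\label{thm:failure}
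Suppose that, before preparation, $F_q=F$ is entire in $y$ and not affine in $y$. Let $x_0\in S_n(r)$ satisfy $0<|k\arg x_0-n\pi|<\pi/2$. Then there is $c>0$ such that $\rho_q(x_0)\leq e^{-c/h}$ for $q$ close to $1$. In particular $I_q$ converges to a sectorial first integral on no neighborhood of $(x_0,\by_n(x_0))$.
\end{thm}

\begin{proof}
The preparation leaves $\partial_y^2F_q$ independent of $q$. We write it as $x^Ng(x,y)$, with $g(0,\cdot)\not\equiv0$. Set $x_i=q^{-i}x_0$, $\vartheta=k\arg x_0-n\pi$ and $\rho=\rho_q(x_0)$. For $q$ close to $1$ the ray through $x_0$ contains no zero of $A$ or of $R$. So the series $I_q(x_i,\cdot)$ are defined, and $\iota_1(x_i)\neq0$.

Let $L_i$ be the inverse of $y\mapsto I_q(x_i,y)/\iota_1(x_i)$. Then $L_i(0)=y_q(x_i)$ and $L_i'(0)=1$. By \eqref{eq:invariance},
\begin{equation}\label{eq:L}
L_0(A_iz)=\Phi_{x_1}\circ\dots\circ\Phi_{x_i}\big(L_i(z)\big),\qquad A_i=A(x_1)\cdots A(x_i).
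\end{equation}
For large $i$, $L_i$ is holomorphic on $|z|<\veps$, by \eqref{eq:bilip}. As $|A_i|\to\infty$ and the $\Phi_x$ are entire, $L_0$ is entire. The same argument applies to every $L_i$.

By Koebe's one-quarter theorem, $L_0$ is injective on $|z|<\rho/4$. By \eqref{eq:L}, $L_i$ and $\Phi_{x_i}\circ L_i$ are then injective on $|z|<\rho/4|A_i|$. Applying Koebe's theorem again, we see that
\begin{equation}\label{eq:univalent}
\Phi_{x_i}\text{ is injective on the disc }|y-y_q(x_i)|<\rho/16|A_i|.
\end{equation}

Take for $i$ the largest index with $|u(x_i)|\leq\frac12\cos\vartheta$. Then $|x_i|^k$ is comparable to $h$, and $\sum_{l=1}^i|u(x_l)|\geq c_0/h$ for some $c_0>0$. For $1\leq l\leq i$ we have $u(x_l)=-|u(x_l)|e^{-\sqrt{-1}\,\vartheta}$, and hence
$$
|1+u(x_l)|\leq1-\tfrac34|u(x_l)|\cos\vartheta .
$$
By Theorem \ref{thm:node} there is $r_1>0$ such that $|\partial_yF_q(x,y_q(x))-1|\leq\frac14\cos\vartheta$ on $S_n(r_1)$, for $q$ close to $1$. So $|A(x_l)|\leq1-\frac12|u(x_l)|\cos\vartheta$ when $|x_l|\leq r_1$. The indices with $|x_l|>r_1$ contribute a bounded amount to the sum of the $|u(x_l)|$, and a bounded factor to $A_i$. Therefore $|A_i|\leq Ce^{-2c/h}$ for some $c>0$.

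Suppose that $\rho>e^{-c/h}$. Then the disc in \eqref{eq:univalent} has radius at least $e^{c/h}/C$, and $|\Phi'_{x_i}|\leq1$ at its center. Koebe's distortion theorem and Cauchy's estimate give $|\Phi_{x_i}''(y)|\leq Ce^{-c/h}$ for $|y|\leq\veps$. On the other hand $\Phi_{x_i}''=u(x_i)x_i^Ng(x_i,\cdot)$, whose maximum on $|y|\leq\veps$ is at least $h^{N/k}/C$. This is impossible for small $h$.

The last assertion follows from Hurwitz's theorem, because $y_q(x_0)\to\by_n(x_0)$ and the sectorial first integrals are injective in $y$ near $\by_n(x_0)$.
\end{proof}

\section{Confluence of the $q$-Stokes maps}\label{sec:stokes}

\subsection{Main result}

By a \emph{formal family of solutions} we mean a series
$$
Y(x,c)=y_q(x)+\sum_{j\geq1}Y_j(x)c^j,\qquad Y(qx,c)=\Phi_x\big(Y(x,c)\big),
$$
whose coefficients are holomorphic on $S_n^{\rm out}$. By \eqref{eq:invariance}, the coefficients of $I_q(x,Y(x,c))$ are invariant under $x\mapsto qx$. So they are meromorphic functions of $X$ on the annulus $X(S_n^{\rm out})$, with no pole other than $X(\xi_n)$.

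\begin{thm}\label{thm:saddle}
Under Assumption \ref{assumption}, for $q$ close to $1$, there is a unique formal family of solutions $Y$ such that
\begin{equation}\label{eq:factorization}
I_q\big(x,Y(x,c)\big)=\psi_{n,q}(X,c)=\sum_{j\geq1}r_j(X)c^j,
\end{equation}
with $r_j\in\C\big[1/(X-X(\xi_n))\big]$ and $\psi_{n,q}(0,c)=c$. There is $\varrho>0$, independent of $q$, such that the series
$$
\Psi_{n,q}(c):=\psi_{n,q}(\infty,c)
$$
converges for $|c|<\varrho$. On this disc $\Psi_{n,q}\to\psi_n$ uniformly as $q\to1^+$.
\end{thm}

\begin{defn}
The germ $\Psi_{n,q}$ is the \emph{$q$-Stokes map} of the saddle ray $\om_n$.
\end{defn}

\begin{rmk}
The proof shows that $Y_1$ does not vanish. Thus \eqref{eq:factorization} writes the formal diffeomorphism $I_q(x,\cdot)$ as $\psi_{n,q}(X,\cdot)\circ Y(x,\cdot)^{-1}$, the composition of a rational factor and of a holomorphic invertible one. The map $\Psi_{n,q}$ is a nonabelian residue, exactly as in Definition \ref{defn:tau}. By uniqueness, for $q$ close to $1$ it does not depend on $\delta$, $\veps$ or $r$. The function $r_2$ of \S\ref{subsec:bernoulli} is the second coefficient of \eqref{eq:factorization}, so for the $q$-Bernoulli equation
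$$
\Psi_{1,q}(c)=c-2\pi i\,\frac{(q-1)(2q-1)}{\ln q}\,c^2+\cdots.
$$
\end{rmk}

\subsection{Proof of Theorem \ref{thm:saddle}}

The proof uses the values of $I_q$ only at the two ends of the sector, where Theorem \ref{thm:node} applies. We join the two ends by a first integral that is smooth, but not holomorphic, in $x$. We then correct its level sets by solving a $\bar\partial$-equation.

Let $K$ be the arc $S_n(r)\cap\{|x|=r/2\}$. Its \emph{lower end} $K_-$ is defined by $k\arg x-(n-1)\pi\leq3\delta$, and its \emph{upper end} $K_+$ by $(n+1)\pi-k\arg x\leq3\delta$. They are compact subsets of $N_{n-1}(r)$ and $N_{n+1}(r)$ that avoid the node rays.

Let $\cY(x,v)$ be the solution of \eqref{eq:ode} such that $I_{n-1}(x,\cY(x,v))=v$ near $K_-$, continued along $K$. We have $\cY(x,0)=\by_n(x)$. We fix $\varrho>0$ so small that $\cY$ is holomorphic on a neighborhood of $K\times\{|v|\leq4\varrho\}$, injective in $v$ and bounded by $2\veps$, and that $\psi_n$ is holomorphic and injective on a neighborhood of $|v|\leq4\varrho$. By Theorem \ref{thm:MR}, and after reducing $\varrho$ if necessary,
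$$
I_n\big(x,\cY(x,v)\big)=\psi_n(v)\qquad\text{near }K_+ .
$$
We work in the window
$$
\Sigma=\Big\{s:\ |\operatorname{Re}s-\sigma|\leq3,\ |\operatorname{Im}s|\leq\frac{\pi-\delta}{k\ell}\Big\},\qquad\sigma=\frac{\ln(r/2)}\ell .
$$
The corresponding points $x$ are at distance $O(\ell)$ from $K$. All the estimates below are uniform for $s\in\Sigma$ and for $v$ in a compact subset of $|v|<4\varrho$.

In the coordinate $v$, the equation \eqref{eq:qde} takes the form $v(s+1)=\Gamma_s(v(s))$, where $\cY(qx,\Gamma_s(v))=\Phi_x(\cY(x,v))$. Now
$$
\Phi_x\big(\cY(x,v)\big)-\cY(qx,v)=u\,(F_q-F)\big(x,\cY(x,v)\big)+O(h^2)=o(\ell).
$$
So $\Gamma_s(v)=v+o(\ell)$. The same estimate holds for the holomorphic maps $\Gamma_s^j$, $|j|\leq4$, that carry the fiber over $s$ to the fiber over $s+j$.

\begin{lemma}\label{lemma:U}
There is a smooth function $U(s,v)$, holomorphic in $v$, such that
\begin{equation}\label{eq:U}
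U\big(s+1,\Gamma_s(v)\big)=U(s,v),\qquad U=v+o(1),\qquad\dbar U=o(\ell).
\end{equation}
It coincides with
$$
U_-=I_q\big(x,\cY(x,v)\big)\qquad\text{for }k\arg x-(n-1)\pi\leq2\delta,
$$
and with
$$
U_+=\psi_n^{-1}\big(I_q(x,\cY(x,v))\big)\qquad\text{for }(n+1)\pi-k\arg x\leq2\delta.
$$
\end{lemma}

\begin{proof}
Choose a smooth function $\chi$, supported in $(-1,1)$, with $\sum_j\chi(\cdot+j)=1$. Set
$$
U_0(s,v)=\sum_j\chi(\operatorname{Re}s+j-\sigma)\,\Gamma_s^j(v).
$$
Since $\Gamma^j_{s+1}\circ\Gamma_s=\Gamma_s^{j+1}$, this function satisfies the first identity of \eqref{eq:U}. Moreover $U_0=v+o(\ell)$. Since $\sum_j\chi'(\cdot+j)=0$, we also have
$$
\dbar U_0=\frac12\sum_j\chi'(\operatorname{Re}s+j-\sigma)\big(\Gamma_s^j(v)-v\big)=o(\ell).
$$

The functions $U_\pm$ are holomorphic near $K_\pm$, and invariant by \eqref{eq:invariance}. By Theorem \ref{thm:node} they are equal to $v+o(1)$. Let $\chi_\pm$ be fixed smooth functions of $\arg x$, equal to $1$ on the two zones in the statement and to $0$ outside $K_\pm$. As $\arg x=\om_n+\ell\operatorname{Im}s$, we have $\dbar\chi_\pm=O(\ell)$. Then
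$$
U=U_0+\chi_-(U_--U_0)+\chi_+(U_+-U_0)
$$
has all the required properties.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:saddle}]
\emph{Construction of the family.} For $q$ close to $1$, the map $U(s,\cdot)$ has an inverse $V(s,\cdot)$ on the disc $|b|<3\varrho$. Set
$$
\kappa(s,b)=(\dbar U)\big(s,V(s,b)\big).
$$
This function is holomorphic in $b$, and $\kappa=o(\ell)$. It is $1$-periodic in $s$, as one sees by applying $\dbar$ to the first identity of \eqref{eq:U}. It vanishes on the two zones where $U=U_\pm$. We extend it by zero to the whole cylinder $\C/\Z$. Its support lies in $|\operatorname{Im}s|\leq L=O(1/\ell)$, so that $(1+L)\sup|\kappa|=o(1)$.

Let $v(s)$ be smooth and $b(s)=U(s,v(s))$. Then $\dbar b=\kappa(s,b)+\partial_vU\cdot\dbar v$. So $v$ is a holomorphic solution of $v(s+1)=\Gamma_s(v(s))$ if and only if $b$ is $1$-periodic and
\begin{equation}\label{eq:dbar}
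\dbar b=\kappa(s,b).
\end{equation}
By Lemma \ref{lemma:dbar}, for $|c|<\varrho$ there is a unique solution $b(s,c)$ of \eqref{eq:dbar} on the cylinder that is bounded by $2\varrho$ and takes the value $c$ at $X=0$. It is holomorphic in $c$, and
\begin{equation}\label{eq:b}
b(s,c)=c+o(1),\qquad\partial_cb(s,0)=1+o(1),
\end{equation}
uniformly. Let $\Delta_0\ni0$ and $\Delta_\infty\ni\infty$ be the two open discs of the $X$-sphere defined by $k\arg x-(n-1)\pi<2\delta$ and $(n+1)\pi-k\arg x<2\delta$. The function $b$ is holomorphic in $X$ on both of them. Together with the annulus $X(S_n^{\rm out})$ they cover $\P^1_\C$.

We define, on the window,
$$
Y(x,c)=\cY\big(x,V(s,b(s,c))\big).
$$
This is a holomorphic family of solutions of \eqref{eq:qde}. Let us check that $Y(x,0)=y_q(x)$. By Theorem \ref{thm:node}, $y_q(x)=\cY(x,v_0(s))$ with $v_0=o(1)$. The function $U(s,v_0(s))$ solves \eqref{eq:dbar}. It vanishes on the two zones where $U=U_\pm$, because $I_q(x,y_q(x))=0$. Extended by zero it is a small solution on the cylinder, so by uniqueness it is $b(s,0)$.

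Since $A$ does not vanish on $S_n^{\rm out}$, the equation \eqref{eq:qde} continues the Taylor coefficients $Y_j$ from the window to all of $S_n^{\rm out}$. We obtain a formal family of solutions, and $Y_1$ has no zero by \eqref{eq:b}.

\smallskip
\emph{Rationality and confluence.} By Lemma \ref{lemma:U}, the series $I_q(x,Y(x,c))$ coincides with $b(s,c)$ where the annulus meets $\Delta_0$, and with $\psi_n(b(s,c))$ where it meets $\Delta_\infty$. So its coefficients $r_j$ extend to meromorphic functions on $\P^1_\C$ with no pole other than $X(\xi_n)$. Moreover
$$
\psi_{n,q}(0,c)=c,\qquad\Psi_{n,q}(c)=\psi_n\big(b(+i\infty,c)\big).
$$
The last expression is holomorphic for $|c|<\varrho$, and tends uniformly to $\psi_n(c)$ by \eqref{eq:b}.

\smallskip
\emph{Uniqueness.} By \eqref{eq:b}, $r_1$ has no zero in $\Delta_0\cup\Delta_\infty$. Let $\tilde Y$ be another family as in the statement, with coefficients $\tilde r_j$ in \eqref{eq:factorization}. Suppose that $\tilde Y_i=Y_i$ for $i<j$. Then $\tilde Y_j-Y_j$ and $Y_1$ both solve $Z(qx)=A(x)Z(x)$. So $\tilde Y_j-Y_j=g(X)Y_1$, with $g$ holomorphic on the annulus. Comparing the coefficients of $c^j$ in \eqref{eq:factorization} we get
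$$
\tilde r_j-r_j=\iota_1\,(\tilde Y_j-Y_j)=g\,r_1.
$$
Hence $g=(\tilde r_j-r_j)/r_1$ extends holomorphically to $\Delta_0$ and $\Delta_\infty$, and is constant. It vanishes at $X=0$, so $\tilde Y_j=Y_j$. By induction $\tilde Y=Y$.
\end{proof}

\appendix
\section{A $\bar\partial$-equation on the cylinder}\label{app}

We identify $\C/\Z$ with $\C^*$ by $X=e^{-2\pi is}$, so that $X=0$ corresponds to $\operatorname{Im}s=-\infty$.

\begin{lemma}\label{lemma:dbar}
There is an absolute constant $C_0$ with the following property. Let $\kappa(s,b)$ be smooth on $\C/\Z\times\{|b|<3\varrho\}$, holomorphic in $b$, and zero for $|\operatorname{Im}s|\geq L$. Suppose that
$$
\epsilon:=C_0(1+L)\sup|\kappa|\leq\varrho/2 .
$$
Then for $|c|<\varrho$ the equation $\dbar b=\kappa(s,b)$ has a unique smooth solution on $\C/\Z$ such that $|b|\leq2\varrho$ and $b\to c$ as $X\to0$. This solution is holomorphic in $c$, extends holomorphically to $X=0$ and $X=\infty$, and satisfies $|b-c|\leq\epsilon$.
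\end{lemma}

\begin{proof}
The function $\mathcal K(s)=\cot\pi s-i$ is a fundamental solution of $\dbar$ on the cylinder, for the area measure $dm$. It tends to $0$ as $\operatorname{Im}s\to-\infty$, and $|\mathcal K(s)|\leq C\big(1+\operatorname{dist}(s,\Z)^{-1}\big)$. So, for a suitable $C_0$ and all $s$,
$$
\int_{|\operatorname{Im}s'|\leq L}|\mathcal K(s-s')|\,dm(s')\leq C_0(1+L).
$$
A bounded holomorphic function on the cylinder is constant. Hence the problem is equivalent to
$$
b(s)=c+\int_{\C/\Z}\mathcal K(s-s')\,\kappa\big(s',b(s')\big)\,dm(s'),
$$
a continuous solution of which is smooth by elliptic regularity.

For $|b|\leq2\varrho$, Cauchy's estimate gives $|\partial_b\kappa|\leq\sup|\kappa|/\varrho$. So the right hand side maps the set of continuous functions bounded by $2\varrho$ into itself, with Lipschitz constant at most $\epsilon/\varrho\leq1/2$. Its fixed point is a uniform limit of iterates that are holomorphic in $c$, and it satisfies $|b-c|\leq\epsilon$. For $|\operatorname{Im}s|>L$ it is holomorphic and bounded, so it extends to $X=0$ and $X=\infty$.
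\end{proof}

\end{document}
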